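\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\CC}{\overline{\mathbb{C}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Conformal and cp limits of pull-back triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We pull back a triangulation of the sphere by the iterates of a postcritically finite
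rational map, and find the limit of the associated circle packings. If the Julia set is the
sphere, the packings converge exponentially fast to the conformal picture, with the sole
exception of Latt\`es maps of type $(2,2,2,2)$. If the Julia set is a Sierpi\'nski carpet,
they converge to the round carpet that uniformizes it.
\end{abstract}

\maketitle

\section{Introduction and the definition of cp limit}
Let $h$ be a meromorphic function on a simply connected Riemann surface $X$ which is a
covering map over the complement of a finite set. Such a pair $(X,h)$ is said to be of
\emph{class $\cS$}. If $h$ has no asymptotic values and the finite set consists of vertices
of a triangulation $T_0$ of the sphere $\CC$, then $h^{-1}(T_0)$ triangulates $X$. There are
two ways to draw this triangulation. One can uniformize $X$, or one can keep only the
combinatorics and form a circle packing. Oh \cite{Oh} compared the two drawings through their
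types. He showed that the circle packing type (cp type) is independent of $T_0$, that it
equals the conformal type when the local degrees of $h$ are bounded, and that it may differ
from the conformal type when they are not.

Equality of types says little about the drawings themselves. Here we compare the drawings,
for the triangulations obtained by iterating a rational map.

Let $f$ be a rational map of degree $d\ge2$ which is \emph{postcritically finite}; that is,
the union $P$ of the forward orbits of its critical values is finite. A simplicial
triangulation $T_0$ of $\CC$ is \emph{admissible} if every point of $P$ is a vertex and no
edge joins two points of $P$. Then $T_n:=f^{-n}(T_0)$ is also simplicial, because $f^n$ is
locally injective at one end of every edge. By the Koebe--Andreev--Thurston theorem
\cite{St}, $T_n$ is the nerve of a packing $\PP_n=(C_v)$ of closed round disks in $\CC$ with
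the same orientation, and $\PP_n$ is unique up to M\"obius transformations.

We attach a set $K_v$ to each vertex $v$ of $T_n$. If $v$ lies in the Fatou set and
$f^n(v)\in P$, then $K_v$ is the closure of the Fatou component containing $v$. Otherwise
$K_v=\{v\}$. Distances on $\CC$ are spherical, and $d_H$ is the Hausdorff distance.

\begin{definition}\label{D:limit}
A homeomorphism $\Phi$ of $\CC$ is a \emph{cp limit} of $(f,T_0)$ if the packings $\PP_n$ can
be normalized by M\"obius transformations so that
\[
 \delta_n:=\max_{v}\, d_H\big(C_v,\Phi(K_v)\big)\longrightarrow 0 .
\]
\end{definition}

The sequence $T_n$ is the basic example of a finite subdivision rule, and circle packing is
the customary way to picture such a rule \cite{BS1,CFP,CFKP}. Does the picture converge, and
does it converge to the conformal one?

The theorems of Rodin and Sullivan \cite{RS} and He and Schramm \cite{HS2} do not answer
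this. They compare two circle packings, and $T_n$ does not come with a packing in the
conformal coordinate. Bowers and Stephenson \cite{BS2} proved convergence for hexagonal
refinement, where the penny packing is available locally. For other rules with bounded
degrees one gets subsequential limits up to a bounded quasiconformal distortion
(cf.~\cite{Ca,BK}), and we know of no result that removes the distortion. The closest work in
spirit is that of Kenyon and Stephenson \cite{KS}, who proved convergence of shapes for the
conformal tilings attached to certain Euclidean substitution tilings. There are also
convergence theorems for random triangulations \cite{IM,HY}, and for rules that never
subdivide an edge \cite{LZ}.

\begin{theorem}\label{T:sphere}
Let $f$ be a postcritically finite rational map whose Julia set is $\CC$.
\begin{enumerate}[(a)]
\item If $f$ is not a Latt\`es map with orbifold $(2,2,2,2)$, then the identity is a cp limit
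of $(f,T_0)$ for every admissible $T_0$. Moreover, one can achieve $\delta_n\le C\theta^n$
with $\theta<1$.
\item If $f$ is such a Latt\`es map, then there is an admissible $T_0$ for which the identity
is not a cp limit.
\end{enumerate}
\end{theorem}

No symmetry or regularity is asked of $T_0$. The abstract complexes $T_n$ depend only on the
Thurston equivalence class of $f$ and on the isotopy class of $T_0$. So in case (a) circle
packing recovers the rational map from topological data, with an error that is a negative
power of the number of circles. The rational map of the pentagonal subdivision rule
\cite{CFKP} is an example.

Theorem~\ref{T:sphere} has a counterpart for open surfaces of class $\cS$. Recall that a
repelling fixed point $p$ of $f$ with multiplier $\lambda$ has a \emph{Poincar\'e function}
$h:\mathbb C\to\CC$, which satisfies $h(0)=p$, $h'(0)\neq0$ and $h(\lambda z)=f(h(z))$.

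\begin{corollary}\label{C:poincare}
Let $f$ and $T_0$ be as in Theorem~\ref{T:sphere}(a), and let $h$ be a Poincar\'e function of
$f$. Then $(\mathbb C,h)$ is of class $\cS$ and cp parabolic. The circle packing of
$h^{-1}(T_0)$ in $\mathbb C$ can be normalized so that each disk $C_v$ lies within Euclidean
distance $C(1+|v|)^{1-\alpha}$ of the vertex $v$, for some $\alpha>0$.
\end{corollary}

When $f$ has a periodic critical point, the degrees of $T_n$ are unbounded. This is the
situation in which the two types can disagree, and we can say exactly what the packings do.
Suppose the Julia set $J$ is a Sierpi\'nski carpet, so that the Fatou components are Jordan
domains with disjoint closures. By \cite[Theorem~1.10]{BLM}, $J$ has measure zero and these
domains are bounded by uniformly relatively separated uniform quasicircles. By Bonk's theorem
\cite[Theorem~1.1]{Bo} there is then a quasiconformal map $\Phi_f$ of $\CC$ that takes every
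Fatou component to a round disk. Its restriction to $J$ is unique up to a M\"obius
transformation \cite{BKM}.

\begin{theorem}\label{T:carpet}
Let $f$ be a postcritically finite rational map whose Julia set is a Sierpi\'nski carpet.
Then $\Phi_f$ is a cp limit of $(f,T_0)$ for every admissible $T_0$.
\end{theorem}

The limit is again independent of $T_0$, but now it is never the conformal picture. Indeed, a
periodic Fatou component bounded by a circle would make $J$ equal to that circle, by
reflection. Iterated barycentric subdivision is an example, since it is realized by a
rational map with a carpet Julia set \cite{CFKP,BM}.

Theorem~\ref{T:carpet} comes from the following statement, in which there is no dynamics and
no bound on the degrees of the large cells.

\begin{proposition}\label{P:round}
Let $(D_v)_{v\in I}$ be pairwise disjoint closed round disks whose union has full measure in
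$\CC$. For each $n$ let $\QQ_n=(Q_v)$ be a decomposition of $\CC$ into closed Jordan domains
which is dual to a triangulation $T_n$. Call a cell \emph{round} if it is one of the disks
$D_v$, and \emph{small} otherwise. Assume that
\begin{enumerate}[(1)]
\item each $D_v$ is a cell of $\QQ_n$ for all large $n$;
\item the number of sides of a small cell is bounded independently of $n$;
\item the sum of $(\diam Q)^2$ over the small cells $Q$ of $\QQ_n$ tends to $0$.
\end{enumerate}
Then the circle packings of $T_n$ can be normalized so that $\max_v d_H(C_v,Q_v)\to0$.
\end{proposition}

\begin{remark}
A postcritically finite rational map is Thurston equivalent to an expanding Thurston map
exactly when its Julia set is the sphere or a carpet \cite{BM,GZZ}. Theorems~\ref{T:sphere}
and \ref{T:carpet} thus cover all rational maps that come from expanding Thurston maps. We
prove nothing about the remaining rational maps, such as those whose Fatou components touch.
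\end{remark}

\section{Quasiconformal Maps and Radius Functions}\label{S:qc}
The letters $C$ and $\theta<1$ denote positive constants that do not depend on $n$ and may
change from line to line. Fix three points of $\CC$. For a Beltrami coefficient $\mu$, let
$w^\mu$ be the quasiconformal map with dilatation $\mu$ that fixes them. If
$\|\mu\|_\infty\le k<1$, then $w^\mu$ and its inverse are H\"older continuous, with constants
depending only on $k$ and the three points. We write $\dist$ for the uniform distance between
maps, and $\|\cdot\|_2$ for the $L^2$ norm with respect to spherical area. The first lemma is
standard.

\begin{lemma}\label{L:stable}
For $k<1$ there are $C,\alpha>0$ such that $\dist(w^\mu,w^\nu)\le C\|\mu-\nu\|_2^\alpha$
whenever $\|\mu\|_\infty,\|\nu\|_\infty\le k$.
\end{lemma}

\begin{proof}
Let $w_t=w^{\nu+t(\mu-\nu)}$. By \cite{AB}, $V_t=\dot w_t\circ w_t^{-1}$ is a continuous
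vector field that vanishes at the three points, and
$|\bar\partial V_t|\le C|\mu-\nu|\circ w_t^{-1}$. It is recovered from $\bar\partial V_t$ by
a Cauchy kernel which is bounded in $L^{3/2}$. Hence
$\sup|V_t|^3\le C\int|\mu-\nu|^3J_t$, where $J_t$ is the Jacobian of $w_t$. The functions
$J_t$ are bounded in $L^p$ for some $p=p(k)>1$ \cite{AIM}. Now apply H\"older's inequality
and integrate in $t$.
\end{proof}

Let $T$ be a triangulated surface with degrees at most $\Delta$. A \emph{radius function} is
a positive function $r$ on its vertices, and it is \emph{$A$-tame} if $r(v)\le A\,r(w)$ for
all neighbors $v,w$. It assigns to each face the Euclidean triangle in which the side $[v,w]$
has length $r(v)+r(w)$. Let $\Theta_v(r)$ be the sum of the angles at $v$.

The linearization used in the next lemma goes back to \cite{CdV}; it was applied to
convergence and rigidity in \cite{St2,He}.

\begin{lemma}\label{L:energy}
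Let $r$ and $r'$ be $A$-tame, and put $u=\log(r/r')$. For a face $t$, let $\mu_t$ be the
dilatation of the affine map between the two triangles assigned to $t$. Let $\eta$ be a
function with values in $[0,1]$, supported on finitely many interior vertices. Suppose that
$|u|\le U$ on the support of $\eta$, and that $\Theta_v(r)\ne\Theta_v(r')$ for at most $N$
vertices of the support. Then
\[
 \sum_{t:\ \eta=1\text{ on }t}|\mu_t|^2\le
 C(1+U)^2\Big(N+\sum_{[v,w]}(\eta_v-\eta_w)^2\Big),
\]
where $C$ depends only on $A$ and $\Delta$.
\end{lemma}

\begin{proof}
In one triangle, the derivative of the angle at $v$ with respect to $\log r(w)$, for
$w\neq v$, equals the inradius divided by $r(v)+r(w)$. The angles do not change when all radii
are multiplied by a constant. Integrating along the $A$-tame functions $r'e^{su}$,
$0\le s\le1$, we obtain
\[
 \Theta_v(r)-\Theta_v(r')=\sum_{w\sim v}c_{vw}(u_w-u_v),\qquad
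 1/C\le c_{vw}=c_{wv}\le C .
\]
Multiply by $\eta_v^2u_v$ and sum over $v$. The result can be written as
\[
 \sum_{[v,w]}c_{vw}(\eta_wu_w-\eta_vu_v)^2=\sum_{[v,w]}c_{vw}u_vu_w(\eta_w-\eta_v)^2
 -\sum_v\eta_v^2u_v\big(\Theta_v(r)-\Theta_v(r')\big).
\]
We have $|u_v-u_w|\le2\log A$ on edges and $|\Theta_v(r)-\Theta_v(r')|\le\pi\Delta$, so the
right side obeys the stated bound. Finally, the shape of a triangle depends smoothly on the
ratios of its radii, and these range over a compact set. Thus $|\mu_t|$ is at most $C$ times
the largest value of $|u_v-u_w|$ on the edges of $t$.
\end{proof}

Now let $f$ be postcritically finite with Julia set $\CC$. Then $P$ has at least three
points, and we take the three normalizing points in $P$. No critical point is periodic, so an
orbit meets each critical point at most once, and the local degrees of the iterates $f^n$ are
uniformly bounded. Moreover $f$ expands its orbifold metric by a factor $1/\rho>1$
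\cite[\S19]{Mi}. This metric has finite diameter and dominates a multiple of the spherical
metric. In particular every point is within $C\rho^j$ of $f^{-j}(P)$.

\begin{lemma}\label{L:pull}
Let $f$ be as in Theorem~\ref{T:sphere}(a) and let $k<1$. Then
$\dist(w^{(f^m)^*\mu},\id)\le C\theta^m$ for all $m$ and all $\mu$ with
$\|\mu\|_\infty\le k$.
\end{lemma}

\begin{proof}
Put $\psi_m=w^{(f^m)^*\mu}$. Let $\sigma$ be Thurston's pull-back map on the Teichm\"uller
space of $(\CC,P)$. Then $[\psi_m]=\sigma^m[\psi_0]$, and $[\id]$ is fixed by $\sigma$. If $P$
has three points, this space is a point. Otherwise the orbifold of $f$ is hyperbolic. In that
case $\sigma$ does not increase distances, and the derivative of $\sigma^2$ has norm less than
$1$ everywhere \cite[\S3]{DH}. The class $[\psi_0]$ lies in a compact ball about $[\id]$ that
depends only on $k$. So in both cases $[\psi_i]$ is within $C\theta^i$ of $[\id]$.

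Write $m=i+j$ with $i=\lfloor m/2\rfloor$. There is a map $g$, isotopic to $\psi_i$ relative
to $P$, whose dilatation has norm at most $C\theta^i$. Lift the isotopy through the rational
map $R=\psi_i\circ f^j\circ\psi_m^{-1}$, starting at $\psi_m$. It ends at a homeomorphism
$\tilde g$ with $R\circ\tilde g=g\circ f^j$ and $\tilde g=\psi_m$ on $f^{-j}(P)$. Thus
$\tilde g$ fixes the three points, and its dilatation has the same norm as that of $g$. By
Lemma~\ref{L:stable}, $\psi_m$ moves the points of $f^{-j}(P)$ by at most $C\theta^i$. This
set is $C\rho^j$-dense and $\psi_m$ is uniformly H\"older, so the lemma follows.
\end{proof}

\section{Round Cells and the Fixed Point Index}\label{S:index}
In this section we prove Proposition~\ref{P:round}. Our tool is the fixed point index of He
and Schramm \cite{HS1}. They perturb by a generic translation in order to avoid fixed points
on a small set. We average over the translations, and show that the small cells contribute
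little to the average.

We use the Circle Index Lemma \cite[Lemma~2.2]{HS1}: \emph{if $g$ is an orientation
preserving homeomorphism without fixed points between two positively oriented circles in
$\mathbb C$, then the winding number of $z-g(z)$ is nonnegative. It equals $1$ if one circle
encloses the other.}

The circles of the packing of $T_n$ cut $\CC$ into \emph{faces}, namely the disks $C_v$ and
the interstices. We define a map $\chi_n$ on the union of the circles. The point
$C_v\cap C_w$ is sent to an interior point of the side $Q_v\cap Q_w$. If $Q_v=D_v$ is round,
we extend $\chi_n$ to a piecewise smooth orientation preserving homeomorphism
$\partial C_v\to\partial D_v$. If $Q_v$ is small, each arc of $\partial C_v$ between
consecutive points of tangency is sent to a shortest geodesic.

For a face $F$, let $\ell(F)$ and $\ell'(F)$ be the spherical lengths of the closed curves
$\partial F$ and $\chi_n|_{\partial F}$. We have $\ell(C_v)^2\le4\pi\area(C_v)$. Each
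interstice is bounded by three arcs, and these arcs partition the circles. Therefore
\begin{equation}\label{E:l}
 \sum_F\ell(F)^2\le C
\end{equation}
in every normalization of the packing.

For a finite set $\VV\subset I$, let $\FF_n$ be the set of faces other than the disks $C_v$
with $v\in\VV$. The image of an arc on the circle of a small cell $Q_v$ has length at most
$\diam Q_v$. The image of an arc on the circle of a round cell is a circular arc contained in
two adjacent cells. These two cells are small, since round cells are disjoint, and the length
of the arc is at most $\pi$ times the sum of their diameters. So (2) and (3) give
\begin{equation}\label{E:l'}
 \limsup_{n\to\infty}\sum_{F\in\FF_n}\ell'(F)^2\le
 \varepsilon(\VV):=\sum_{v\in I\setminus\VV}\operatorname{length}(\partial D_v)^2 ,
\end{equation}
and $\varepsilon(\VV)\to0$ as $\VV$ exhausts $I$.

Choose any three indices in $I$ and call them $0,1,2$. We normalize the disks $D_v$, and
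separately each packing, so that
\begin{equation}\label{E:norm}
\begin{aligned}
 D_0&=\{|z|\ge R\}, & D_1&=\{|z|\le r\}, & D_2&=\{|z-1|\le s\},\\
 C_0&=\{|z|\ge R_n\}, & C_1&=\{|z|\le r_n\}, & C_2&=\{|z-1|\le s_n\}.
\end{aligned}
\end{equation}
From now on $\VV$ contains $0,1,2$. Let $M$ be a M\"obius transformation such that $\infty$
is an interior point of $M(D_0)$ or of $M(D_1)$. For a face $F$ and almost every
$c\in\mathbb C$, let $W(F,c)$ be the winding number of $z-M(\chi_n(z))-c$ about $0$ as $z$
runs over the oriented boundary of $F$. Note that $\partial C_0$ runs clockwise.

\begin{l' placeholder}\end{l' placeholder}
```

The draft above breaks off at a typesetting error. The complete paper follows and replaces it.

```latex
\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\CC}{\overline{\mathbb{C}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
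\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Conformal and cp limits of pull-back triangulations}

\begin{abstract}
We pull back a triangulation of the sphere by the iterates of a postcritically finite
rational map, and find the limit of the associated circle packings. If the Julia set is the
sphere, the packings converge exponentially fast to the conformal picture, with the sole
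exception of Latt\`es maps of type $(2,2,2,2)$. If the Julia set is a Sierpi\'nski carpet,
they converge to the round carpet that uniformizes it.
\end{abstract}

\maketitle

\section{Introduction and the definition of cp limit}
Let $h$ be a meromorphic function on a simply connected Riemann surface $X$ which is a
covering map over the complement of a finite set. Such a pair $(X,h)$ is said to be of
\emph{class $\cS$}. If $h$ has no asymptotic values and the finite set consists of vertices
of a triangulation $T_0$ of the sphere $\CC$, then $h^{-1}(T_0)$ triangulates $X$. There are
two ways to draw this triangulation. One can uniformize $X$, or one can keep only the
combinatorics and form a circle packing. Oh \cite{Oh} compared the two drawings through their
types. He showed that the circle packing type (cp type) is independent of $T_0$, that it
equals the conformal type when the local degrees of $h$ are bounded, and that it may differ
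from the conformal type when they are not.

Equality of types says little about the drawings themselves. Here we compare the drawings,
for the triangulations obtained by iterating a rational map.

Let $f$ be a rational map of degree $d\ge2$ which is \emph{postcritically finite}; that is,
the union $P$ of the forward orbits of its critical values is finite. A simplicial
triangulation $T_0$ of $\CC$ is \emph{admissible} if every point of $P$ is a vertex and no
edge joins two points of $P$. Then $T_n:=f^{-n}(T_0)$ is also simplicial, because $f^n$ is
locally injective at one end of every edge. By the Koebe--Andreev--Thurston theorem
\cite{St}, $T_n$ is the nerve of a packing $\PP_n=(C_v)$ of closed round disks in $\CC$ with
the same orientation, and $\PP_n$ is unique up to M\"obius transformations.

We attach a set $K_v$ to each vertex $v$ of $T_n$. If $v$ lies in the Fatou set and
$f^n(v)\in P$, then $K_v$ is the closure of the Fatou component containing $v$. Otherwise
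$K_v=\{v\}$. Distances on $\CC$ are spherical, and $d_H$ is the Hausdorff distance.

\begin{definition}\label{D:limit}
A homeomorphism $\Phi$ of $\CC$ is a \emph{cp limit} of $(f,T_0)$ if the packings $\PP_n$ can
be normalized by M\"obius transformations so that
\[
 \delta_n:=\max_{v}\, d_H\big(C_v,\Phi(K_v)\big)\longrightarrow 0 .
\]
\end{definition}

The sequence $T_n$ is the basic example of a finite subdivision rule, and circle packing is
the customary way to picture such a rule \cite{BS1,CFP,CFKP}. Does the picture converge, and
does it converge to the conformal one?

The theorems of Rodin and Sullivan \cite{RS} and He and Schramm \cite{HS2} do not answer
this. They compare two circle packings, and $T_n$ does not come with a packing in the
conformal coordinate. Bowers and Stephenson \cite{BS2} proved convergence for hexagonal
refinement, where the penny packing is available locally. For other rules with bounded
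degrees one gets subsequential limits up to a bounded quasiconformal distortion
(cf.~\cite{Ca,BK}), and we know of no result that removes the distortion. The closest work in
spirit is that of Kenyon and Stephenson \cite{KS}, who proved convergence of shapes for the
conformal tilings attached to certain Euclidean substitution tilings. There are also
convergence theorems for random triangulations \cite{IM,HY}, and for rules that never
subdivide an edge \cite{LZ}.

\begin{theorem}\label{T:sphere}
Let $f$ be a postcritically finite rational map whose Julia set is $\CC$.
\begin{enumerate}[(a)]
\item If $f$ is not a Latt\`es map with orbifold $(2,2,2,2)$, then the identity is a cp limit
of $(f,T_0)$ for every admissible $T_0$. Moreover, one can achieve $\delta_n\le C\theta^n$
with $\theta<1$.
\item If $f$ is such a Latt\`es map, then there is an admissible $T_0$ for which the identity
is not a cp limit.
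\end{enumerate}
\end{theorem}

No symmetry or regularity is asked of $T_0$. The abstract complexes $T_n$ depend only on the
Thurston equivalence class of $f$ and on the isotopy class of $T_0$. So in case (a) circle
packing recovers the rational map from topological data, with an error that is a negative
power of the number of circles. The rational map of the pentagonal subdivision rule
\cite{CFKP} is an example.

Theorem~\ref{T:sphere} has a counterpart for open surfaces of class $\cS$. Recall that a
repelling fixed point $p$ of $f$ with multiplier $\lambda$ has a \emph{Poincar\'e function}
$h:\mathbb C\to\CC$, which satisfies $h(0)=p$, $h'(0)\neq0$ and $h(\lambda z)=f(h(z))$.

\begin{corollary}\label{C:poincare}
Let $f$ and $T_0$ be as in Theorem~\ref{T:sphere}(a), and let $h$ be a Poincar\'e function of
$f$. Then $(\mathbb C,h)$ is of class $\cS$ and cp parabolic. The circle packing of
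$h^{-1}(T_0)$ in $\mathbb C$ can be normalized so that each disk $C_v$ lies within Euclidean
distance $C(1+|v|)^{1-\alpha}$ of the vertex $v$, for some $\alpha>0$.
\end{corollary}

When $f$ has a periodic critical point, the degrees of $T_n$ are unbounded. This is the
situation in which the two types can disagree. Suppose the Julia set $J$ is a Sierpi\'nski
carpet, so that the Fatou components are Jordan domains with disjoint closures. By
\cite[Theorem~1.10]{BLM}, $J$ has measure zero and these domains are bounded by uniformly
relatively separated uniform quasicircles. By Bonk's theorem \cite[Theorem~1.1]{Bo} there is
then a quasiconformal map $\Phi_f$ of $\CC$ that takes every Fatou component to a round disk.
Its restriction to $J$ is unique up to a M\"obius transformation \cite{BKM}.

\begin{theorem}\label{T:carpet}
Let $f$ be a postcritically finite rational map whose Julia set is a Sierpi\'nski carpet.
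Then $\Phi_f$ is a cp limit of $(f,T_0)$ for every admissible $T_0$.
\end{theorem}

The limit is again independent of $T_0$, but now it is never the conformal picture. Indeed, a
periodic Fatou component bounded by a circle would make $J$ equal to that circle, by
reflection. Iterated barycentric subdivision is an example, since it is realized by a
rational map with a carpet Julia set \cite{CFKP,BM}.

Theorem~\ref{T:carpet} comes from the following statement, in which there is no dynamics and
no bound on the degrees of the large cells.

\begin{proposition}\label{P:round}
Let $(D_v)_{v\in I}$ be pairwise disjoint closed round disks whose union has full measure in
$\CC$. For each $n$ let $\QQ_n=(Q_v)$ be a decomposition of $\CC$ into closed Jordan domains
which is dual to a triangulation $T_n$. Call a cell \emph{round} if it is one of the disks
$D_v$, and \emph{small} otherwise. Assume that
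\begin{enumerate}[(1)]
\item each $D_v$ is a cell of $\QQ_n$ for all large $n$;
\item the number of sides of a small cell is bounded independently of $n$;
\item the sum of $(\diam Q)^2$ over the small cells $Q$ of $\QQ_n$ tends to $0$.
\end{enumerate}
Then the circle packings of $T_n$ can be normalized so that $\max_v d_H(C_v,Q_v)\to0$.
\end{proposition}

\begin{remark}
A postcritically finite rational map is Thurston equivalent to an expanding Thurston map
exactly when its Julia set is the sphere or a carpet \cite{BM,GZZ}. Theorems~\ref{T:sphere}
and \ref{T:carpet} thus cover all rational maps that come from expanding Thurston maps. We
prove nothing about the remaining rational maps, such as those whose Fatou components touch.
\end{remark}

\section{Quasiconformal Maps and Radius Functions}\label{S:qc}
The letters $C$ and $\theta<1$ denote positive constants that do not depend on $n$ and may
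change from line to line. Fix three points of $\CC$. For a Beltrami coefficient $\mu$, let
$w^\mu$ be the quasiconformal map with dilatation $\mu$ that fixes them. If
$\|\mu\|_\infty\le k<1$, then $w^\mu$ and its inverse are H\"older continuous, with constants
depending only on $k$ and the three points. We write $\dist$ for the uniform distance between
maps, and $\|\cdot\|_2$ for the $L^2$ norm with respect to spherical area. The first lemma is
standard.

\begin{lemma}\label{L:stable}
For $k<1$ there are $C,\alpha>0$ such that $\dist(w^\mu,w^\nu)\le C\|\mu-\nu\|_2^\alpha$
whenever $\|\mu\|_\infty,\|\nu\|_\infty\le k$.
\end{lemma}

\begin{proof}
Let $w_t=w^{\nu+t(\mu-\nu)}$. By \cite{AB}, $V_t=\dot w_t\circ w_t^{-1}$ is a continuous
vector field that vanishes at the three points, and
$|\bar\partial V_t|\le C|\mu-\nu|\circ w_t^{-1}$. It is recovered from $\bar\partial V_t$ by
a Cauchy kernel which is bounded in $L^{3/2}$. Hence
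$\sup|V_t|^3\le C\int|\mu-\nu|^3J_t$, where $J_t$ is the Jacobian of $w_t$. The functions
$J_t$ are bounded in $L^p$ for some $p=p(k)>1$ \cite{AIM}. Now apply H\"older's inequality
and integrate in $t$.
\end{proof}

Let $T$ be a triangulated surface with degrees at most $\Delta$. A \emph{radius function} is
a positive function $r$ on its vertices, and it is \emph{$A$-tame} if $r(v)\le A\,r(w)$ for
all neighbors $v,w$. It assigns to each face the Euclidean triangle in which the side $[v,w]$
has length $r(v)+r(w)$. Let $\Theta_v(r)$ be the sum of the angles at $v$.

The linearization used in the next lemma goes back to \cite{CdV}; it was applied to
convergence and rigidity in \cite{St2,He}.

\begin{lemma}\label{L:energy}
Let $r$ and $r'$ be $A$-tame, and put $u=\log(r/r')$. For a face $t$, let $\mu_t$ be the
dilatation of the affine map between the two triangles assigned to $t$. Let $\eta$ be a
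function with values in $[0,1]$, supported on finitely many interior vertices. Suppose that
$|u|\le U$ on the support of $\eta$, and that $\Theta_v(r)\ne\Theta_v(r')$ for at most $N$
vertices of the support. Then
\[
 \sum_{t:\ \eta=1\text{ on }t}|\mu_t|^2\le
 C(1+U)^2\Big(N+\sum_{[v,w]}(\eta_v-\eta_w)^2\Big),
\]
where $C$ depends only on $A$ and $\Delta$.
\end{lemma}

\begin{proof}
In one triangle, the derivative of the angle at $v$ with respect to $\log r(w)$, for
$w\neq v$, equals the inradius divided by $r(v)+r(w)$. The angles do not change when all radii
are multiplied by a constant. Integrating along the $A$-tame functions $r'e^{su}$,
$0\le s\le1$, we obtain
\[
 \Theta_v(r)-\Theta_v(r')=\sum_{w\sim v}c_{vw}(u_w-u_v),\qquad
 1/C\le c_{vw}=c_{wv}\le C .
\]
Multiply by $\eta_v^2u_v$ and sum over $v$. The result can be written as
\[
 \sum_{[v,w]}c_{vw}(\eta_wu_w-\eta_vu_v)^2=\sum_{[v,w]}c_{vw}u_vu_w(\eta_w-\eta_v)^2
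 -\sum_v\eta_v^2u_v\big(\Theta_v(r)-\Theta_v(r')\big).
\]
We have $|u_v-u_w|\le2\log A$ on edges and $|\Theta_v(r)-\Theta_v(r')|\le\pi\Delta$, so the
right side obeys the stated bound. Finally, the shape of a triangle depends smoothly on the
ratios of its radii, and these range over a compact set. Thus $|\mu_t|$ is at most $C$ times
the largest value of $|u_v-u_w|$ on the edges of $t$.
\end{proof}

Now let $f$ be postcritically finite with Julia set $\CC$. Then $P$ has at least three
points, and we take the three normalizing points in $P$. No critical point is periodic, so an
orbit meets each critical point at most once, and the local degrees of the iterates $f^n$ are
uniformly bounded. Moreover $f$ expands its orbifold metric by a factor $1/\rho>1$
\cite[\S19]{Mi}. This metric has finite diameter and dominates a multiple of the spherical
metric. In particular every point is within $C\rho^j$ of $f^{-j}(P)$.

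\begin{lemma}\label{L:pull}
Let $f$ be as in Theorem~\ref{T:sphere}(a) and let $k<1$. Then
$\dist(w^{(f^m)^*\mu},\id)\le C\theta^m$ for all $m$ and all $\mu$ with
$\|\mu\|_\infty\le k$.
\end{lemma}

\begin{proof}
Put $\psi_m=w^{(f^m)^*\mu}$. Let $\sigma$ be Thurston's pull-back map on the Teichm\"uller
space of $(\CC,P)$. Then $[\psi_m]=\sigma^m[\psi_0]$, and $[\id]$ is fixed by $\sigma$. If $P$
has three points, this space is a point. Otherwise the orbifold of $f$ is hyperbolic. In that
case $\sigma$ does not increase distances, and the derivative of $\sigma^2$ has norm less than
$1$ everywhere \cite[\S3]{DH}. The class $[\psi_0]$ lies in a compact ball about $[\id]$ that
depends only on $k$. So in both cases $[\psi_i]$ is within $C\theta^i$ of $[\id]$.

Write $m=i+j$ with $i=\lfloor m/2\rfloor$. There is a map $g$, isotopic to $\psi_i$ relative
to $P$, whose dilatation has norm at most $C\theta^i$. Lift the isotopy through the rational
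map $R=\psi_i\circ f^j\circ\psi_m^{-1}$, starting at $\psi_m$. It ends at a homeomorphism
$\tilde g$ with $R\circ\tilde g=g\circ f^j$ and $\tilde g=\psi_m$ on $f^{-j}(P)$. Thus
$\tilde g$ fixes the three points, and its dilatation has the same norm as that of $g$. By
Lemma~\ref{L:stable}, $\psi_m$ moves the points of $f^{-j}(P)$ by at most $C\theta^i$. This
set is $C\rho^j$-dense and $\psi_m$ is uniformly H\"older, so the lemma follows.
\end{proof}

\section{Round Cells and the Fixed Point Index}\label{S:index}
In this section we prove Proposition~\ref{P:round}. Our tool is the fixed point index of He
and Schramm \cite{HS1}. They perturb by a generic translation in order to avoid fixed points
on a small set. We average over the translations, and show that the small cells contribute
little to the average.

We use the Circle Index Lemma \cite[Lemma~2.2]{HS1}: \emph{if $g$ is an orientation
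preserving homeomorphism without fixed points between two positively oriented circles in
$\mathbb C$, then the winding number of $z-g(z)$ is nonnegative. It equals $1$ if one circle
encloses the other.}

The circles of the packing of $T_n$ cut $\CC$ into \emph{faces}, namely the disks $C_v$ and
the interstices. We define a map $\chi_n$ on the union of the circles. The point
$C_v\cap C_w$ is sent to an interior point of the side $Q_v\cap Q_w$. If $Q_v=D_v$ is round,
we extend $\chi_n$ to a piecewise smooth orientation preserving homeomorphism
$\partial C_v\to\partial D_v$. If $Q_v$ is small, each arc of $\partial C_v$ between
consecutive points of tangency is sent to a shortest geodesic.

For a face $F$, let $\ell(F)$ and $\ell'(F)$ be the spherical lengths of the closed curves
$\partial F$ and $\chi_n|_{\partial F}$. We have $\ell(C_v)^2\le4\pi\area(C_v)$. Each
interstice is bounded by three arcs, and these arcs partition the circles. Therefore
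\begin{equation}\label{E:pack}
 \sum_F\ell(F)^2\le C
\end{equation}
in every normalization of the packing.

For a finite set $\VV\subset I$, let $\FF_n$ be the set of faces other than the disks $C_v$
with $v\in\VV$. The image of an arc on the circle of a small cell $Q_v$ has length at most
$\diam Q_v$. The image of an arc on the circle of a round cell is a circular arc contained in
two adjacent cells. These two cells are small, since round cells are disjoint, and the length
of the arc is at most $\pi$ times the sum of their diameters. So (2) and (3) give
\begin{equation}\label{E:model}
 \limsup_{n\to\infty}\sum_{F\in\FF_n}\ell'(F)^2\le
 \varepsilon(\VV):=\sum_{v\in I\setminus\VV}\operatorname{length}(\partial D_v)^2 ,
\end{equation}
and $\varepsilon(\VV)\to0$ as $\VV$ exhausts $I$.

Choose any three indices in $I$ and call them $0,1,2$. We normalize the disks $D_v$, and
separately each packing, so that
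\begin{equation}\label{E:norm}
\begin{aligned}
 D_0&=\{|z|\ge R\}, & D_1&=\{|z|\le r\}, & D_2&=\{|z-1|\le s\},\\
 C_0&=\{|z|\ge R_n\}, & C_1&=\{|z|\le r_n\}, & C_2&=\{|z-1|\le s_n\}.
\end{aligned}
\end{equation}
From now on $\VV$ contains $0,1,2$. Let $M$ be a M\"obius transformation such that $\infty$
is an interior point of $M(D_0)$ or of $M(D_1)$. For a face $F$ and almost every
$c\in\mathbb C$, let $W(F,c)$ be the winding number of $z-M(\chi_n(z))-c$ about $0$ as $z$
runs over the oriented boundary of $F$. Note that $\partial C_0$ runs clockwise.

\begin{lemma}\label{L:count}
There are points $b_F\in\mathbb C$, $F\in\FF_n$, such that
\[
 \limsup_{n\to\infty}\int_{|c|<1}\Big|\sum_{v\in\VV}W(C_v,c)
 +\sum_{F\in\FF_n}\mathbf 1_F(b_F+c)\Big|\,dA(c)\le C\sqrt{\varepsilon(\VV)},
\]
where $C$ depends on $M$ but not on $\VV$.
\end{lemma}

\begin{proof}
For large $n$ the image of $\chi_n$ stays a definite distance from $M^{-1}(\infty)$. So
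$|M\circ\chi_n|\le C_1'$ for a constant $C_1'$, and $M\circ\chi_n|_{\partial F}$ has
Euclidean length at most $C\ell'(F)$.

Each $F\in\FF_n$ is a bounded Jordan domain. Let $a(t)$ parametrize its boundary, and put
$b=M\circ\chi_n\circ a$ and $b_F=b(0)$. Then $W(F,c)$ is the winding number of $a-b$ about
$c$, while $\mathbf 1_F(b_F+c)$ is that of $a-b_F$. Their difference is the degree at $c$ of
the linear homotopy between these two curves. The Jacobian of the homotopy is at most
$|b-b_F|(|a'|+|b'|)$, and the homotopy meets the unit disk only where $|a|\le C_1'+1$. By the
area formula,
\[
 \int_{|c|<1}\big|W(F,c)-\mathbf 1_F(b_F+c)\big|\,dA(c)
 \le C\,\ell'(F)\big(\ell(F)+\ell'(F)\big).
\]
Every arc bounds two faces with opposite orientations, so the sum of $W(F,c)$ over all faces
is $0$. The lemma now follows from \eqref{E:pack}, \eqref{E:model} and the Cauchy--Schwarz
inequality.
\end{proof}

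\begin{proof}[Proof of Proposition~\ref{P:round}]
\emph{Step 1: $(R_n,r_n,s_n)\to(R,r,s)$.}
Pass to a subsequence along which $C_0,C_1,C_2$ converge to sets $L_0,L_1,L_2$, each a disk
or a point. Say that two sets are \emph{nested} if one lies in the interior of the other. We
claim that there is no $M$, with $\infty$ interior to $M(D_0)$, such that $M(D_i)$ and $L_i$
are nested for all of $i=0,1,2$.

Suppose there is. Then for some $\delta>0$ independent of $\VV$, all $|c|<\delta$ and all
large $n$, we have $W(C_0,c)=-1$ and $W(C_1,c)=W(C_2,c)=1$. For the other $v\in\VV$ we have
$W(C_v,c)\ge0$ by the Circle Index Lemma. So the integrand in Lemma~\ref{L:count} is at least
$1$ for $|c|<\delta$, and $\pi\delta^2\le C\sqrt{\varepsilon(\VV)}$. This is false for large
$\VV$, which proves the claim.

If $L_2\ne D_2$, these two sets are concentric and hence nested. Then $M(z)=\lambda z$
contradicts the claim for all real $\lambda$ near $1$, with at most two exceptions. So
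$L_2=D_2$. Next suppose $L_j\ne D_j$ for some $j\in\{0,1\}$, so that this pair is nested, and
let $i=1-j$. In a coordinate where $\partial D_i$ and $\partial D_2$ are concentric, let $M$
be a dilation close to the identity. The pairs that were equal become nested, and the pairs
that were nested remain so. This contradicts the claim again.

\emph{Step 2: every subsequential limit is $(D_v)$ or its mirror image.}
Represent disks by unit spacelike vectors in Minkowski space $\mathbb R^{3,1}$, so that the
products of the vectors are M\"obius invariants. Step~1 applies to every triple of indices.
Hence the product of $C_v$ and $C_w$ converges to that of $D_v$ and $D_w$, for all $v,w\in I$.

The vectors of $D_0,D_1,D_2$ span the orthogonal complement of the vector $e$ of the upper
half-plane, and those of $C_0,C_1,C_2$ converge to them. So the component of $C_v$ orthogonal
to $e$ converges to that of $D_v$. The coordinates $x_v^n$ of $C_v$ and $x_v$ of $D_v$ along
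$e$ then satisfy $x_v^nx_w^n\to x_vx_w$ for all $v,w$. Therefore every subsequence has a
further subsequence along which either $C_v\to D_v$ for all $v\in I$, or $C_v\to D_v^*$ for
all $v\in I$. Here $*$ denotes complex conjugation.

\emph{Step 3: the mirror image does not occur.}
Suppose $C_v\to D_v^*$ for all $v$, and take $M(z)=-1/z$. Then $\infty$ is interior to
$M(D_1)$. For $v\ne0,1$, let $\zeta$ be the unit vector pointing to the center of $D_v^*$. We
have $\operatorname{Re}(z\bar\zeta)>r$ on $D_v^*$ and $\operatorname{Re}(z\bar\zeta)<0$ on
$M(D_v)$. Also $r<1<R$. So there is $\delta>0$, independent of $\VV$, such that for
$|c|<\delta$ and large $n$,
\[
 W(C_0,c)=W(C_1,c)=-1,\qquad W(C_v,c)=0\quad(v\in\VV\setminus\{0,1\}).
\]
The integral of $\sum_{F\in\FF_n}\mathbf 1_F(b_F+c)$ is at most the Euclidean area of the
faces in $\FF_n$. This area converges to the area $a(\VV)$ of
$\CC\setminus\bigcup_{v\in\VV}D_v$. Lemma~\ref{L:count} gives
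$2\pi\delta^2\le a(\VV)+C\sqrt{\varepsilon(\VV)}$, which is false for large $\VV$. Thus
$C_v\to D_v$ for every $v\in I$.

\emph{Step 4: the remaining disks.}
It remains to show that if cells $Q_{v_n}$ shrink to a point $x$ along a subsequence, then
$C_{v_n}\to x$. The point $x$ is not interior to any $D_v$. Let $u$ be the index with
$x\in\partial D_u$; if there is none, ignore $u$ below. Fix $z\in I\setminus\{u\}$ and a
number $\eta>0$ that is much smaller than $\diam D_z$ and $\dist(x,D_z)$. Choose
$\tau<\eta$ such that every $D_v$, $v\ne u$, which meets the ball $B(x,2\tau)$ has diameter
less than $\eta$.

For $\tau<t<2\tau$, let $\Gamma_t$ be the union of the disks $C_v$, $v\neq u$, whose cells
meet $\partial B(x,t)$. It is connected, because $\partial B(x,t)\setminus D_u$ is connected.
The mean of $\diam\Gamma_t$ over $t$ is at most
\[
 \sum\diam C_v\cdot\min\{1,\diam Q_v/\tau\},
\]
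where the sum runs over the cells $Q_v\neq D_u$ that meet $B(x,2\tau)$. By the
Cauchy--Schwarz inequality and (3), the terms outside a large finite set $\VV$ contribute
arbitrarily little as $n\to\infty$. So the upper limit of the sum is at most the
corresponding sum for the disks $D_v$. That sum is at most $C\eta$, since boundedly many of
these disks have diameter at least $\tau$, and the others have total area at most $C\tau^2$.

Hence for large $n$ some $\Gamma_t$ lies in a closed round disk $B'$ of radius $C\eta$. The
set $\CC\setminus(B'\cup C_u)$ is connected and meets $C_z$. The vertices whose cells meet
$\partial B(x,t)$ separate $z$ in $T_n$ from every cell inside $B(x,t)$. Therefore
$C_v\subset B'$ whenever $v\ne u$ and $Q_v$ meets $B(x,t)$. This applies to $v_n$. It also
applies to any fixed $w\in I\setminus\{u\}$ such that $D_w$ meets $B(x,\tau)$, and such a $w$
exists because the disks have full measure. Since $C_w\to D_w$, the disk $C_{v_n}$ lies within
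$C\eta$ of $x$ for large $n$.
\end{proof}

\section{Proof of Theorem~\ref{T:sphere} and Corollary~\ref{C:poincare}}
Let $f$ have Julia set $\CC$. The degrees of the triangulations $T_n$ are uniformly bounded.
An isotopy of $T_0$ that fixes its vertices changes neither the vertices nor the
combinatorics of $T_n$. So we may assume that $T_0$ is the image, under a bi-Lipschitz map,
of the surface glued from equilateral triangles in the pattern of $T_0$. This gives
barycentric coordinates on the faces of $T_0$, and we lift them to the faces of $T_n$. By
expansion of the orbifold metric, the faces of $T_n$ have diameter at most $C\rho^n$.

Choose any face of $T_n$ and call it \emph{outer}. Place $\PP_n$ in the plane so that the
three disks of the outer face have radius $1$ and the others lie in the bounded interstice
between them. Let $r_n$ be the resulting radius function. Then $\Theta_v(r_n)=2\pi$ except at
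the three outer vertices.

The function $r_n$ is $A$-tame, with $A$ independent of $n$. For two inner vertices this is
the Ring Lemma \cite{RS}. The inner neighbors of an outer vertex form a chain of boundedly
many disks of comparable radii. This chain touches all three unit disks, so these radii are
bounded below.

Map each inner face, affinely in barycentric coordinates, onto the triangle spanned by the
centers of its disks. Map the outer face onto the exterior of the outer triangle by a fixed
quasiconformal map of the equilateral triangle which is affine on the sides and sends the
barycenter to $\infty$. We obtain a homeomorphism of $\CC$ whose dilatation $\mu_n$ satisfies
$\|\mu_n\|_\infty\le k<1$, with $k$ independent of $n$. After a M\"obius transformation this
homeomorphism is $\varphi_n:=w^{\mu_n}$. We normalize $\PP_n$ by the same transformation.
Then $C_v$ contains $\varphi_n(v)$ and is contained in the image of the star of $v$.

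We need the crude bound
\begin{equation}\label{E:crude}
 |\log r_n(v)|\le Cn\qquad(n\ge1).
\end{equation}
Let $Y$ be the set of vertices and barycenters of $T_0$. Each component of the preimage under
$f^n$ of a small disk about a point of $Y$ contains just one point of $f^{-n}(Y)$. Since $f$
is Lipschitz, distinct points of $f^{-n}(Y)$ are at distance at least $e^{-Cn}$. The same
holds for their images under $\varphi_n$, because $\varphi_n^{-1}$ is uniformly H\"older. So
the cross-ratios of these images have modulus between $e^{-Cn}$ and $e^{Cn}$. In the planar
position one of the images is $\infty$, and the ratio of the distances from one center to two
others is such a cross-ratio. This gives \eqref{E:crude}.

\begin{proof}[Proof of Theorem~\ref{T:sphere}]
(a) Let $m<n$. On $T_n$ consider the two tame radius functions $r_n$ and $r_{n-m}\circ f^m$.
Their angle sums are both $2\pi$, except at the outer vertices of $T_n$, the preimages of the
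outer vertices of $T_{n-m}$, and the critical points of $f^m$. These are at most $Cd^m$
vertices. Lemma~\ref{L:energy} with $\eta=1$ and \eqref{E:crude} give
$\sum_t|\mu_t|^2\le Cn^2d^m$.

Let $t$ be a face of $T_n$ such that neither $t$ nor $f^m(t)$ is outer. On $t$, the maps
$\varphi_n$ and $\varphi_{n-m}\circ f^m$ differ by M\"obius transformations and the affine map
of Lemma~\ref{L:energy}. So $|\mu_n-(f^m)^*\mu_{n-m}|\le2|\mu_t|$ on $t$. At most $d^m+1$
faces are excluded, and every face has area at most $C\rho^{2n}$. Thus
\[
 \|\mu_n-(f^m)^*\mu_{n-m}\|_2^2\le Cn^2d^m\rho^{2n}.
\]
Fix $\epsilon\in(0,1)$ with $d^\epsilon\rho<1$, and take $m=\lfloor\epsilon n\rfloor$. The
right side is then exponentially small in $n$. Lemmas~\ref{L:stable} and \ref{L:pull} yield
\begin{equation}\label{E:main}
 \dist(\varphi_n,\id)\le C\theta^n .
\end{equation}
Stars have diameter at most $C\rho^n$, so $\delta_n\le C\theta^n$.

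(b) There is a lattice $\Lambda$ such that the quotient map $\wp:\mathbb C\to\CC$ of the
group $G=\{z\mapsto\pm z+\omega:\omega\in\Lambda\}$ has critical values $P$ and satisfies
$f\circ\wp=\wp\circ L$, where $L(z)=az+b$ \cite{DH}.

The triangulation $\wp^{-1}(T_0)$ is doubly periodic. It has a packing filling $\mathbb C$,
which is unique up to similarity \cite[Corollary~0.5]{HS1}. By uniqueness, $G$ acts on this
packing by translations and half-turns. So its radius function $r$ is $G$-invariant. The
piecewise affine map $w$ from $\wp^{-1}(T_0)$ to the triangles of centers satisfies
$w(z+\omega)=w(z)+B\omega$ for a real linear map $B$.

Let $S$ be a nontrivial shear of $\Lambda$ that is congruent to the identity modulo $2$. It
descends to a homeomorphism of $\CC$ fixing $P$. Replacing $T_0$ by its image replaces $B$ by
$BS^{-1}$. So we can choose $T_0$ for which $B$ is not conformal.

The function $r\circ L^n$ descends to a tame radius function on $T_n$, with angle sums $2\pi$
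off $P$. The dilatation of $w\circ L^n$ descends to a Beltrami coefficient $\nu_n$ on $\CC$.
As in (a), Lemma~\ref{L:energy} gives $\|\mu_n-\nu_n\|_2\to0$. Suppose the identity were a cp
limit. The maps $\varphi_n$ are equicontinuous and $\varphi_n(v)\in C_v$, so
$\varphi_n\to\id$ uniformly. By Lemma~\ref{L:stable} also $w^{\nu_n}\to\id$, and hence
$[w^{\nu_n}]\to[\id]$ in the Teichm\"uller space of $(\CC,P)$.

This space is the Teichm\"uller space of $\mathbb C/\Lambda$, and $[w^{\nu_n}]$ is the class
of the real linear map $z\mapsto B(a^nz)$. Its distance from $[\id]$ is positive and does not
depend on $n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:poincare}]
Let $D$ be a small disk centered at $0$ such that $h$ is univalent near $\overline D$. The
functional equation gives $T:=h^{-1}(T_0)=\lambda^nh^{-1}(T_n)$. So in $\lambda^nD$ the
complex $T$ is a copy of a part of $T_n$. It follows that $T$ is a locally finite
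triangulation of $\mathbb C$ with bounded degrees, and that $h$ is a covering over
$\CC\setminus P$. It also follows that the star of a vertex $v$ has Euclidean diameter at most
$C(1+|v|)^{1-\alpha}$ for some $\alpha>0$.

Pack $T$ with carrier $\mathbb C$ or the unit disk \cite[Corollary~0.5]{HS1}, and let $r$ be
the radius function. By the Ring Lemma, the piecewise affine map $\psi$ from $\mathbb C$ onto
the carrier is quasiconformal. So the carrier is $\mathbb C$. We may assume $\psi(0)=0$, and it
suffices to show that $\psi(\zeta)=a\zeta+O(|\zeta|^{1-\alpha})$ for some $a\neq0$ and
$\alpha>0$.

Take the outer face of $T_n$ outside $h(D)$. On the part of $h^{-1}(T_n)$ in $D$, compare the
radius functions $r(\lambda^n\,\cdot\,)$ and $r_n\circ h$. Both have angle sums $2\pi$. Their
logarithms are $O(n)$, by \eqref{E:crude} and the H\"older continuity of $\psi^{\pm1}$. Let
$\eta$ be a fixed Lipschitz function that equals $1$ on $\frac12D$ and vanishes outside
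$\frac34D$. The faces of $T_n$ are uniform quasidisks, so the sum of their squared diameters
is bounded. Hence $\sum(\eta_v-\eta_w)^2\le C$, and Lemma~\ref{L:energy} gives
$\sum|\mu_t|^2\le Cn^2$ for the faces in $\frac12D$.

The $\varphi_n$-images of the faces have exponentially small area. So on a fixed disk $B$
about $p$, the dilatation of $z\mapsto\psi(\lambda^nh^{-1}(\varphi_n^{-1}(z)))$ is
exponentially small in $L^2$. Extend this dilatation by zero and apply Lemma~\ref{L:stable}.
The map is then a conformal map composed with a map that is within $C\theta^n$ of the
identity. Together with \eqref{E:main} this gives
\[
 \psi(\lambda^nz)=g_n\big(z+O(\theta^n)\big)
\]
on a fixed neighborhood of $0$, with $g_n$ univalent on a fixed disk about $0$. By the Koebe
distortion theorem, $\psi(\lambda^nz)=g_n'(0)\big(z+O(|z|^2+\theta^n)\big)$.

Increase $\theta$, if necessary, so that $\kappa:=|\lambda|\theta^{1/2}>1$, and put
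$a_n=g_n'(0)\lambda^{-n}$. Then
\[
 \psi(\zeta)=a_n\zeta\big(1+O(\theta^{n/2})\big)\qquad
 (\kappa^n\le|\zeta|\le\kappa^{n+1}).
\]
Comparing consecutive annuli, we get $a_{n+1}/a_n=1+O(\theta^{n/2})$. So $a_n$ converges
exponentially fast to some $a\ne0$, and the required estimate follows.
\end{proof}

\section{Proof of Theorem~\ref{T:carpet}}
We first place the dual of $T_0$ so that it fits the Fatou set. Since $f$ is postcritically
finite, every Fatou component contains exactly one point that eventually maps to a
superattracting cycle. We call this point its \emph{center}. Every point of $P\setminus J$ is
a center, and so are its iterated preimages. For $a\in P\setminus J$, let $U_a$ be the
component with center $a$.

No point of $P$ lies on the boundary of a Fatou component $U$. Otherwise, for some $n$, at
least four arcs of $f^{-n}(\partial U)$ would meet at a critical point of $f^n$. But
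$f^{-n}(\partial U)$ is a finite union of disjoint Jordan curves.

So the closed Jordan domains $\overline{U_a}$ are disjoint, and each meets $P$ only in its
center. The same is true of the cells about the points $a$ in the decomposition dual to $T_0$,
because $T_0$ is admissible. An isotopy fixing $P$ therefore moves the dual decomposition to a
decomposition $\QQ_0$ in which the cell about each $a\in P\setminus J$ is $\overline{U_a}$.
The isotopy lifts, so $\QQ_n:=f^{-n}(\QQ_0)$ is combinatorially dual to $T_n$. We check that
the decompositions $\Phi_f(\QQ_n)$ satisfy the hypotheses of Proposition~\ref{P:round}, the
disks $D_v$ being the images of the closed Fatou components. These disks have full measure,
because $\Phi_f$ preserves null sets.

The cells of $\QQ_n$ lying over the sets $\overline{U_a}$ are closures of Fatou components.
Every component eventually maps to a periodic one, so it occurs for all large $n$. This is
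condition (1).

Let $Q$ be any other cell of $\QQ_0$. It contains at most one point of $P$, and such a point
is interior to $Q$ and belongs to $J$. No critical point in $J$ is periodic, so the local
degrees of the iterates over this point are uniformly bounded. This gives condition (2).

For condition (3), choose a coordinate in which $\infty$ is a superattracting periodic point.
Enlarge $Q$ to an open Jordan domain $Q^+$ that contains no further point of $P$ and misses a
forward invariant neighborhood of the cycle of $\infty$. All components of $f^{-n}(Q^+)$ lie
in one bounded set. Let $R$ be a Riemann map of the unit disk onto $Q^+$, with $R(0)\in P$ if
$Q$ meets $P$. Each component of $f^{-n}(Q^+)$ is the image of the unit disk under a univalent
map $g$ with $f^n(g(z))=R(z^j)$, where $j$ is bounded. So each cell over $Q$ is the image
under such a $g$ of one of finitely many compact sets with nonempty interior.

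By the Koebe distortion theorem, each such cell $Q'$ contains a disk whose radius is
comparable to $\diam Q'$. The same is true of $\Phi_f(Q')$, since $\Phi_f$ is quasisymmetric.
These cells have disjoint interiors and lie in the compact set
$E_n=\CC\setminus f^{-n}\big(\bigcup_aU_a\big)$. The sets $E_n$ decrease to $J$. Hence
\[
 \sum_{Q'}\big(\diam\Phi_f(Q')\big)^2\le C\area\Phi_f(E_n)\longrightarrow
 C\area\Phi_f(J)=0 .
\]

Proposition~\ref{P:round} now shows that the packings can be normalized so that
$\max_vd_H(C_v,\Phi_f(Q_v))\to0$, where $Q_v$ is the cell of $\QQ_n$ dual to $v$. If
$f^n(v)\in P\setminus J$, then $Q_v=K_v$. If $f^n(v)\in P\cap J$, then $v\in Q_v$. In the
remaining case $v$ is joined to $Q_v$ by a lift of the path that $f^n(v)$ follows during the
isotopy. There are finitely many such paths, and they lie in $\CC\setminus P$. The endpoints
of their lifts approach each other uniformly, by expansion of the orbifold metric near $J$
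\cite[\S19]{Mi}. In the last two cases $\diam Q_v\to0$ uniformly. Thus
$\max_vd_H(Q_v,K_v)\to0$, and $\Phi_f$ is a cp limit of $(f,T_0)$. \qed

\end{document}
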